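\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{Global symmetries of a superintegrable\\ deformed oscillator at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The finite symmetry transformations of the $N$-dimensional Darboux III oscillator are found explicitly on the whole phase space. The known $U(N)$ action on bounded motions is linearized by a global canonical transformation, and the noncompact symmetry algebras are integrated to actions of $GL(N,\mathbb R)$ and $O(N)\ltimes\mathrm{Sym}(N)$. It is proved that a Lie group of canonical symmetries, transitive on all energy surfaces in a given interval of energies, exists if and only if the interval does not mix bounded and unbounded motions. In particular, no finite-dimensional Lie algebra of globally analytic integrals contains $2N-1$ independent functions. The obstruction is a general inequality between symmetry generators and phase-space volume, and it applies to the Kepler problem as well.
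\end{abstract}

\section{Introduction}
\label{I}

One of the simplest maximally superintegrable systems on a space of nonconstant curvature is the Darboux III oscillator \cite{BEHR},
\begin{align}
\label{H}
H=\frac{p^2+\omega^2q^2}{2(1+\lambda q^2)},\qquad q,p\in\mathbb R^N,\quad N\geq2,\quad \omega,\lambda>0 .
\end{align}
Its motion is bounded below the threshold energy $E_c=\omega^2/2\lambda$ and unbounded for $E\geq E_c$. The radial motion was solved algebraically in \cite{SGA}, and local symmetries were studied in \cite{ABG}. Gonera, Jasi\'nski and Kosi\'nski \cite{GJK} showed that for $N=2$ the quadratic integrals form, at fixed energy, the algebra $su(2)$, $e(2)$ or $su(1,1)$. They also showed that for $E<E_c$ the rescaled integrals generate a global action of $SU(2)$, or of $U(N)$ in general. This action was obtained from the Lie--Palais theorem, without a formula, and the integration of the noncompact algebras was left open. The statements about Poisson algebras were later extended to a large class of deformations \cite{GGJK}.

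The Kepler problem has a similar structure and has been studied much more. Its symmetry at negative energies is linearized by the map of Gy\"orgyi and of Ligon and Schaaf \cite{LS,Marle}. Finite Runge--Lenz transformations are described in \cite{GKM,AM}. The two signs of the energy are either treated as separate systems \cite{Sar} or joined by an energy-dependent family of algebras \cite{Subag}. For both systems the usual generators blow up at the threshold. However, any functions of integrals are again integrals, and locally this freedom is large enough to produce $so(4)$ as well as $su(3)$ for every central potential in three dimensions \cite{Fradkin}. One may therefore ask whether a better choice gives one Lie group for all energies. We are not aware of an earlier answer for either system.

In this paper we settle both the noncompact case and the last question. Let $J\subset(0,\infty)$ be an interval of positive length. By a \emph{transitive symmetry group over $J$} we mean a finite-dimensional Lie group which acts smoothly on $H^{-1}(J)$ by canonical transformations and whose orbits are the energy surfaces $\Sigma_E=\{H=E\}$. The main result is:

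\medskip\noindent
\emph{The oscillator (\ref{H}) has a transitive symmetry group over $J$ if and only if $J\subset(0,E_c)$ or $J\subset[E_c,\infty)$.}
\medskip

\noindent
The group actions are constructed explicitly in Secs.~\ref{II}--\ref{IV}, statements (A)--(C). The impossibility is proved in Sec.~\ref{V}, statements (D) and (E), with no assumption on the form of the integrals. Other Hamiltonians are treated in Sec.~\ref{VI}.

We first fix the conventions. We write $z=(q,p)$ and $\Omega=dq_i\wedge dp_i$. The vector field $X_f=\{\,\cdot\,,f\}$ obeys $\Omega(X_f,\cdot)=df$, so that $\{f,g\}=\Omega(X_f,X_g)$ and $[X_f,X_g]=-X_{\{f,g\}}$. Integrals are smooth and do not depend explicitly on time. The flow of $H$ is denoted by $\phi^t$.

One standard identity will be used repeatedly. Let $\Gamma$ be a map from some manifold into the phase space, let $T$ be a function on that manifold, and put $\Phi(x)=\phi^{T(x)}(\Gamma(x))$. Then $D\Phi(w)=D\phi^T\big(D\Gamma(w)+dT(w)X_H\big)$. Since $\phi^t$ is canonical for fixed $t$,
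\begin{align}
\label{shift}
\Phi^*\Omega=\Gamma^*\Omega+dT\wedge d(H\circ\Gamma).
\end{align}

\section{Finite symmetry transformations}
\label{II}

Put
\begin{align}
\sigma(E)=\omega^2-2\lambda E,\qquad K_E=\tfrac12\big(p^2+\sigma(E)q^2\big).
\end{align}
Then $K_E-E=(1+\lambda q^2)(H-E)$. Hence $\Sigma_E=\{K_E=E\}$, and on this surface $X_{K_E}=(1+\lambda q^2)X_H$. As in \cite{GJK}, the motion is that of a linear system with a new time $\tau$:
\begin{align}
\label{lin}
&q_i(\tau)=c\,q_i+s\,p_i,\quad p_i(\tau)=c\,p_i-\sigma s\,q_i,\quad
c=\cos(\sqrt\sigma\,\tau),\quad s=\frac{\sin(\sqrt\sigma\,\tau)}{\sqrt\sigma},\\
\label{time}
&t=\tau+\lambda\sum_iW_i(\tau),\\
&W_i(\tau)=\int_0^\tau q_i(\tau')^2\,d\tau'
=\frac{\tau+cs}{2}\,q_i^2+s^2q_ip_i+\frac{\tau-cs}{2\sigma}\,p_i^2 .
\end{align}
All these expressions are entire functions of $\sigma$. Since $dt/d\tau\geq1$, the flow $\phi^t$ is complete.

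An element $\xi\in sp(2N,\mathbb R)$ is generated by the quadratic form $h_\xi(z)=\frac12\Omega(\xi z,z)$. For $g\in Sp(2N,\mathbb R)$ we have
\begin{align}
\label{moment}
X_{h_\xi}(z)=\xi z,\qquad h_\xi(gz)=h_{g^{-1}\xi g}(z).
\end{align}
Let $G_E\subset Sp(2N,\mathbb R)$ be the group preserving $K_E$. Its Lie algebra consists of the matrices
\begin{align}
\label{xi}
\xi(E)=\begin{pmatrix}A&S\\-\sigma(E)S&A\end{pmatrix},\qquad A^T=-A,\quad S^T=S .
\end{align}
Substituting $E=H$ in $h_{\xi(E)}$ gives the known integrals
\begin{align}
\label{C}
C_{A,S}=p\cdot Aq+\tfrac12\,\mathrm{tr}(SF),\qquad F_{ij}=p_ip_j+\sigma(H)q_iq_j .
\end{align}
They are the linear combinations of the angular momenta $L_{ij}=q_ip_j-q_jp_i$ and the components of the Fradkin tensor $F$. In particular $C_{0,1}=H$.

If $g(E)\in G_E$, the map $z\mapsto g(H(z))z$ sends trajectories to trajectories, but in general it is not canonical. We correct it by a shift along the trajectory. This idea underlies the Ligon--Schaaf map, see especially \cite{Marle}. What we need is a formula for the shift which is valid for every $g$ and respects products.

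It costs nothing to allow two Hamiltonians. Let $H$ and $\hat H$ be defined on open subsets of $\mathbb R^{2N}$ and have complete flows $\phi^t$, $\hat\phi^t$. Let $g(E)\in Sp(2N,\mathbb R)$ depend smoothly on $E$ and map $\{H=E\}$ onto $\{\hat H=E\}$ for each $E$. With a prime denoting $d/dE$, define
\begin{align}
\label{Phi}
\Phi_g(z)=\hat\phi^{\,T_g(z)}\big(g(E)z\big),\qquad T_g(z)=h_{g(E)^{-1}g'(E)}(z),\qquad E=H(z).
\end{align}
Put $\Gamma(z)=g(H(z))z$ and $\eta=g^{-1}g'$. Then $D\Gamma(w)=g\big(w+dH(w)X_{h_\eta}\big)$, and so
\begin{align}
\Gamma^*\Omega=\Omega+dH\wedge dT_g .
\end{align}
The dependence of $\eta$ on $H$ drops out of the wedge product. Now $\hat H\circ\Gamma=H$, and eq.~(\ref{shift}) gives $\Phi_g^*\Omega=\Omega$. Thus $\Phi_g$ is a canonical local diffeomorphism with $\hat H\circ\Phi_g=H$. It follows that $\Phi_g\circ\phi^t=\hat\phi^t\circ\Phi_g$.

For two composable families, the Leibniz rule and eq.~(\ref{moment}) give, at each fixed $E$,
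\begin{align}
\label{cocycle}
T_{g_1g_2}(z)=T_{g_1}(g_2z)+T_{g_2}(z).
\end{align}
In $\Phi_{g_1}(\Phi_{g_2}(z))$ we may move the shift by $T_{g_2}(z)$ through $\Phi_{g_1}$, because $\Phi_{g_1}$ intertwines the flows. Equation (\ref{cocycle}) then yields
\begin{align}
\label{hom}
\Phi_{g_1}\circ\Phi_{g_2}=\Phi_{g_1g_2}.
\end{align}
In particular, $\Phi_g$ is a global diffeomorphism with inverse $\Phi_{g^{-1}}$.

Take now $\hat H=H$ and $g_\varepsilon(E)=e^{\varepsilon\xi(E)}$, where $\xi(E)$ is any smooth family in the Lie algebras of the $G_E$. By (\ref{hom}) the maps $\Phi_{g_\varepsilon}$ form a one-parameter group. Since $g_\varepsilon^{-1}g_\varepsilon'=\varepsilon\xi'+O(\varepsilon^2)$, its vector field is $X_{h_{\xi(E)}}+h_{\xi'(E)}X_H$, evaluated at $E=H$. By the chain rule this is the Hamiltonian vector field of the function $h_{\xi(H)}$. Moreover, (\ref{cocycle}) gives $\partial_\varepsilon T_{g_\varepsilon}(z)=h_{\xi'}(g_\varepsilon z)$. For the family (\ref{xi}) one has $h_{\xi'}=-\lambda\,q\cdot Sq$. We conclude:

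\medskip\noindent
\textbf{(A)} \emph{Formula (\ref{Phi}) is an action of the group of smooth families $g(E)\in G_E$ on the whole phase space by canonical transformations preserving $H$. Every integral (\ref{C}) has a complete flow, given at all energies by}
\begin{align}
\label{flow}
z\mapsto\phi^{T}(z_\varepsilon),\qquad z_\varepsilon=(q_\varepsilon,p_\varepsilon)=e^{\varepsilon\xi(H(z))}z,\qquad
T=-\lambda\int_0^\varepsilon q_{\varepsilon'}\cdot Sq_{\varepsilon'}\,d\varepsilon' .
\end{align}

For the hidden symmetries, $A=0$, the result is very simple. After a rotation we may take $S=\mathrm{diag}(S_1,\dots,S_N)$, and then $T=-\lambda\sum_iW_i(\varepsilon S_i)$. Using (\ref{time}) to perform the shift we obtain, in the notation (\ref{lin}),
\begin{align}
\label{kepler}
(q_i,p_i)\mapsto\big(q_i(\varepsilon S_i+\delta),\,p_i(\varepsilon S_i+\delta)\big),\qquad
\delta+\lambda\sum_iW_i(\varepsilon S_i+\delta)=0 .
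\end{align}
The left-hand side of the last equation has $\delta$-derivative at least one. Hence $\delta$ is unique and analytic in $(\varepsilon,z)$, also at the threshold, where the equation is cubic.

\section{Bounded and unbounded motions}
\label{III}

Away from the threshold all the groups $G_E$ with a given sign of $\sigma$ are conjugate. Put
\begin{align}
\label{I(E)}
\nu=\sqrt{|\sigma|},\qquad I(E)=\frac E\nu,\qquad\text{so that}\qquad
\frac{\nu'}\nu=-\frac\lambda\sigma,\qquad I'(E)=\frac{\omega^2-\lambda E}{\sigma\nu}.
\end{align}
Let $\Delta(E)$ be the scaling $(q,p)\mapsto(Q,P)=(\sqrt\nu\,q,\,p/\sqrt\nu)$. Then
\begin{align}
\label{TD}
T_\Delta=\frac{\nu'}{2\nu}\,q\cdot p=-\frac{\lambda}{2\sigma}\,q\cdot p .
\end{align}
Introduce the variables
\begin{align}
a=\frac{P-iQ}{\sqrt2}\quad(E<E_c),\qquad u=\frac{P+Q}{\sqrt2},\quad v=\frac{P-Q}{\sqrt2}\quad(E>E_c).
\end{align}
The surface $\Sigma_E$ becomes $|a|^2=I(E)$ or $u\cdot v=I(E)$. The first is preserved by the canonical maps $a\mapsto ma$, $m\in U(N)$. The second is preserved by the canonical maps $(u,v)\mapsto(mu,(m^T)^{-1}v)$, $m\in GL(N,\mathbb R)$. Both linear actions are transitive on these surfaces. In the second case $u$ can be brought to the first basis vector, and the shears fixing that vector change $v_2,\dots,v_N$ at will.

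Put $g_m(E)=\Delta(E)^{-1}m\,\Delta(E)\in G_E$ and $(\tilde q,\tilde p)=g_m(H(z))z$. Applying (\ref{cocycle}) to $\Delta g_m=m\Delta$, with $m$ constant, we find
\begin{align}
\label{action}
\Phi_{g_m}(q,p)=\phi^T(\tilde q,\tilde p),\qquad T=\frac{\lambda}{2\sigma(H)}\,\big(\tilde q\cdot\tilde p-q\cdot p\big).
\end{align}
By (\ref{hom}) this is an action of $U(N)$ on $\{H<E_c\}$ and of $GL(N,\mathbb R)$ on $\{H>E_c\}$. No covering group is needed. By Sec.~\ref{II} the generators are obtained from those of the linear action by putting $E=H$. In the first case they are the Hermitian combinations of $\bar a_ia_j$, so we have a formula for the action of \cite{GJK}. In the second case they are
\begin{align}
\label{gl}
u_iv_j=\frac12\Big(\frac{F_{ij}}{\nu(H)}+L_{ij}\Big).
\end{align}
The trace of (\ref{gl}) is $I(H)$, so the scalar matrix $e^\varepsilon$ acts as $\phi^{\varepsilon I'(H)}$. The action of $GL(N,\mathbb R)$ is faithful. Indeed, the direction of $u$ is constant along a trajectory, so only positive scalars preserve all trajectories, and these trajectories are not closed.

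The same construction linearizes the actions. The function $I$ increases from $0$ to $\infty$ on $[0,E_c)$. It decreases from $\infty$ to $\omega/\lambda$ on $(E_c,2E_c)$ and increases back to $\infty$ on $(2E_c,\infty)$. On each of these three intervals $I'\neq0$. Define $\hat H(Q,P)$ as the corresponding inverse function of $I$, evaluated at $|a|^2$ or at $u\cdot v$. Its flow is complete, being $a\mapsto e^{-it/I'}a$ or $(u,v)\mapsto(e^{t/I'}u,e^{-t/I'}v)$. Hence (\ref{Phi}) applies to $g=\Delta$. By (\ref{I(E)}) and (\ref{TD}), the components of $\Phi_\Delta$ are
\begin{align}
\label{b}
&b=e^{-i\vartheta}\,\frac{p-i\nu q}{\sqrt{2\nu}},\qquad
U=e^{\vartheta}\,\frac{p+\nu q}{\sqrt{2\nu}},\qquad
V=e^{-\vartheta}\,\frac{p-\nu q}{\sqrt{2\nu}},\\
&\vartheta=\frac{T_\Delta}{I'}=-\frac{\lambda\nu\;q\cdot p}{2(\omega^2-\lambda H)},\qquad\nu=\nu(H).\nonumber
\end{align}
Equation (\ref{hom}) shows that $\Phi_{g_m}=\Phi_\Delta^{-1}\circ m\circ\Phi_\Delta$. The exponent $2\vartheta$ already occurs in the radial ladder functions of Ref.~\cite{SGA}. What is added here is that (\ref{b}) are canonical coordinates for all $N$ degrees of freedom, and that they are global. Unlike the variables $a_i$ of \cite{GJK}, they obey $\{b_i,b_j\}=0$ and $\{b_i,\bar b_j\}=-i\delta_{ij}$ with $H$ treated as a function on phase space.

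It remains to examine $E=2E_c$, where $\vartheta$ has a pole. Here $\sigma=-\omega^2$ and
\begin{align}
\frac{d}{dt}(q\cdot p)=\frac{2E-2\sigma q^2}{1+\lambda q^2}=\frac{2\omega^2}{\lambda}.
\end{align}
So $q\cdot p$ takes each real value once on each trajectory. The shift in (\ref{action}) changes it by $q\cdot p-\tilde q\cdot\tilde p$, which means that $\Phi_{g_m}$ preserves $q\cdot p$. On the other hand, the group still permutes the trajectories transitively. We arrive at:

\medskip\noindent
\textbf{(B)} \emph{The map $b$ is a canonical diffeomorphism of $\{H<E_c\}$ onto $\mathbb C^N$. It makes the $U(N)$ action linear, and $H=I\sqrt{\omega^2+\lambda^2I^2}-\lambda I^2$ with $I=|b|^2$.}

\emph{On $\{H>E_c\}$ the integrals (\ref{gl}) generate the faithful global action (\ref{action}) of $GL(N,\mathbb R)$. The map $(U,V)$ is a canonical diffeomorphism of each of the regions $E_c<H<2E_c$ and $H>2E_c$ onto $\{U\cdot V>\omega/\lambda\}$. It makes this action linear, and $H=\lambda I^2\mp I\sqrt{\lambda^2I^2-\omega^2}$, respectively, with $I=U\cdot V$. The action is transitive on $\Sigma_E$ for $E\neq2E_c$. On $\Sigma_{2E_c}$ its orbits are the hypersurfaces $q\cdot p=\mathrm{const}$.}
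\medskip

For $N=2$ the subgroup $SL(2,\mathbb R)\simeq SU(1,1)$ integrates the algebra $su(1,1)$ of \cite{GJK}. The exceptional energy $2E_c$ has no counterpart in the compact case. Near $\Sigma_{2E_c}$ the action is not equivalent to the above linear one in any coordinates: positive scalar matrices fix this whole surface, whereas in the linear action they fix only the origin.

\section{Pericentre coordinates}
\label{IV}

The generators (\ref{gl}) diverge at $E_c$ and lose rank at $2E_c$. Both defects disappear if we use the group of the threshold itself. By (\ref{xi}), or directly from $K_{E_c}=\frac12p^2$, this group consists of the maps $(q,p)\mapsto(R(q+Sp),Rp)$ with $R\in O(N)$ and $S$ symmetric. Thus $G_{E_c}=O(N)\ltimes\mathrm{Sym}(N)$.

Let $E\geq E_c$, so that $\sigma\leq0$. Along (\ref{lin}) we have $d(q\cdot p)/d\tau=2E-2\sigma q^2\geq2E_c$. Hence each trajectory has exactly one pericentre, i.e.\ one point with $q\cdot p=0$. Since $p\neq0$, this point can be written uniquely as
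\begin{align}
\label{peri}
q=-\frac{y}{\sqrt\Lambda},\qquad p=\sqrt\Lambda\,n,\qquad n^2=1,\quad n\cdot y=0,\quad\Lambda>0 .
\end{align}
The condition $K_E=E$ reads $\Lambda^2-2E\Lambda+\sigma y^2=0$. Its only positive root is
\begin{align}
\Lambda=E+\sqrt{E^2-\sigma y^2}.
\end{align}
Let $\Psi(n,y,t,E)$ be the image of the point (\ref{peri}) under $\phi^t$. Then $\Psi$ is a bijection of $T^*S^{N-1}\times\mathbb R\times[E_c,\infty)$ onto $\{H\geq E_c\}$. It is analytic on the larger open set $E>0$, $E^2>\sigma y^2$. On the points (\ref{peri}) we have $p\cdot dq=-n\cdot dy=y\cdot dn$, because $n\cdot y=0$. Equation (\ref{shift}) now gives
\begin{align}
\Psi^*\Omega=dn_i\wedge dy_i+dt\wedge dE .
\end{align}
So $(n,y,t,E)$ are global canonical coordinates on $\{H\geq E_c\}$, regular up to the boundary.

Consider the integrals
\begin{align}
\label{D}
D_{A,S}=y\cdot An+E_c\,n\cdot Sn+\frac{\mathrm{tr}\,S}{N}\,(H-E_c).
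\end{align}
Here $y\cdot An=p\cdot Aq$. On the threshold $p=\sqrt{2E_c}\,n$, so that $D_{A,S}=C_{A,S}$ there. The first term of (\ref{D}) generates rotations. The other two depend only on $n$ and $E$, and generate translations of $y$ and $t$. The finite transformations are
\begin{align}
\label{thr}
n\mapsto Rn,\quad y\mapsto R\big[y-2E_c\big(Sn-(n\cdot Sn)n\big)\big],\quad t\mapsto t+\frac{\mathrm{tr}\,S}{N},\quad E\mapsto E .
\end{align}
The translations are additive in $S$, and conjugation by $R$ replaces $S$ by $RSR^T$. This is the group law of $G_{E_c}$. Rotations are transitive on the directions $n$. For fixed $n$, the component of $Sn$ orthogonal to $n$ and the trace of $S$ can be prescribed independently. Therefore:

\medskip\noindent
\textbf{(C)} \emph{Formula (\ref{thr}) defines an action of $O(N)\ltimes\mathrm{Sym}(N)$ which is a transitive symmetry group over $[E_c,\infty)$. Its generators coincide with the quadratic integrals (\ref{C}) on the threshold.}
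\medskip

For $N=2$, proper rotations and traceless $S$ form a double cover of the group of proper motions of the plane. This integrates the algebra $e(2)$ of \cite{GJK}.

The vector $n$ plays the role of the Runge--Lenz direction, whose components are known to commute \cite{AM}. Note that $F=\Lambda\,nn^T+\sigma\,yy^T/\Lambda$, so $nn^T$ is the spectral projection of $F$ for its largest eigenvalue. This eigenvalue stays simple below $E_c$, except on circular orbits and at the origin. Thus the generators (\ref{D}) continue analytically through the threshold, but the continuation breaks down somewhere on every lower energy surface. We show next that some defect of this kind is unavoidable.

\section{Crossing the threshold}
\label{V}

The argument does not use the form (\ref{H}), so we give it for a general Hamiltonian with $N\geq2$ degrees of freedom. We assume that $\Omega=-d\theta$, as on any cotangent bundle. We also assume that for $E_0<E<E_c$ the set $\{H\leq E\}$ is compact, $\Sigma_E$ is connected, and $dH\neq0$ on $\Sigma_E$. Let $\mathcal V(E)$ be the Liouville volume of $\{H\leq E\}$, and put $r=N-1$.

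Let $\mathfrak a$ be any finite-dimensional real vector space of integrals on $\{E_0<H<E_c\}$ which is closed under the Poisson bracket. The \emph{rank} of $\mathfrak a$ at $z$ is the dimension of the span of $dH(z)$ and all $df(z)$, $f\in\mathfrak a$. It takes the maximal value $2N-1$ exactly when $X_H$ and the $X_f$ span the tangent space to the energy surface at $z$.

Choose a Levi subalgebra of $\mathfrak a$, and let $\mathfrak k$ be the sum of its compact simple ideals. Let $\mathcal K$ be the compact simply connected group with Lie algebra $\mathfrak k$. Fix a basis $f_\alpha$ of $\mathfrak k$, orthonormal for an invariant scalar product. These functions are the components of a map $\mu$ into $\mathfrak k^*$, and $|\mu|^2=\sum_\alpha f_\alpha^2$. None of these choices depends on the energy.

Suppose that the rank is $2N-1$ at one point $z\in\Sigma_E$. We shall bound $|\mu|$ from below on all of $\Sigma_E$, in four steps. The first two adapt to an energy surface the known description of transitive Poisson algebras on compact symplectic manifolds, see \cite{Gotay}. The facts used about compact groups can be found in \cite{DK}.

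\emph{(i) Only $\mathfrak k$ matters.} The fields $X_f$, $f\in\mathfrak a$, are tangent to $\Sigma_E$ and preserve the microcanonical measure on it. Hence the restrictions of the functions $f$ to $\Sigma_E$ form a quotient algebra $\mathfrak a_E$ on which the $L^2$ scalar product is invariant. Such an algebra is the direct sum of its centre and a compact semisimple algebra. The radical of $\mathfrak a$ maps to a solvable ideal, hence into the centre. A noncompact simple algebra has no invariant scalar product, so the noncompact simple ideals of the Levi subalgebra map to zero. Thus $\mathfrak a_E$ is spanned by its centre and the image of $\mathfrak k$.

If the restriction of $f$ is central, then $df(z)$ annihilates $X_H$ and all $X_g$, $g\in\mathfrak a$. So it vanishes on $T_z\Sigma_E$, and $X_f(z)$ is a multiple of $X_H(z)$. Consequently $X_H$ and the $X_{f_\alpha}$ already span $T_z\Sigma_E$.

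\emph{(ii) $\Sigma_E$ is a circle bundle over a coadjoint orbit.} Since $\Sigma_E$ is compact, the Lie--Palais theorem \cite{Palais} integrates $X_{f_\alpha}$ and $X_H$ to an action of $\mathcal K\times\mathbb R$ on it. The map $\mu$ is $\mathcal K$-equivariant and constant on trajectories. It sends the orbit $Y$ of $z$ onto a coadjoint orbit $\mathcal O$ of $\mathcal K$.

On $\Sigma_E$ the form $\Omega$ has rank $2r$ and kernel $\mathbb RX_H$. Hence the orbit of a point $w\in\Sigma_E$ is open if and only if the matrix $\Omega(X_{f_\alpha},X_{f_\beta})=\{f_\alpha,f_\beta\}$ has rank $2r$ at $w$. The rank of this matrix is the dimension of the coadjoint orbit through $\mu(w)$. By (i), $Y$ is open, so $\dim\mathcal O=2r$. If $w$ lies in the closure of $Y$, then $\mu(w)\in\mathcal O$, because $\mathcal O$ is compact. The orbit of $w$ is then open and must meet $Y$. Thus $Y$ is also closed, and $Y=\Sigma_E$.

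It follows that $|\mu|$ is constant on $\Sigma_E$ and that $\mu:\Sigma_E\to\mathcal O$ is a proper submersion, hence a fibre bundle. Coadjoint orbits of compact connected groups are simply connected, so the fibres are connected. They are closed trajectories, oriented by $X_H$. Finally, $\Omega|_{\Sigma_E}=\mu^*\Omega_{\mathcal O}$, where $\Omega_{\mathcal O}$ is the Kirillov form. Indeed, both sides annihilate $X_H$ and give $\{f_\alpha,f_\beta\}$ on the pair $X_{f_\alpha},X_{f_\beta}$.

\emph{(iii) The volume of $\mathcal O$ is bounded in terms of $|\mu|$.} Put $\mathcal W=|\int_{\mathcal O}\Omega_{\mathcal O}^r|$. Every coadjoint orbit meets the closed Weyl chamber, which has finitely many open faces. The points of one face have a common stabilizer $\mathcal K_0$, and the Kirillov form on $\mathcal K/\mathcal K_0$ depends linearly on the point. On each face with $2r$-dimensional orbits, $\int\Omega_{\mathcal O}^r$ is therefore a homogeneous polynomial of degree $r$. Hence
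\begin{align}
\label{W}
\mathcal W\leq(c_0|\mu|)^r ,
\end{align}
where $c_0>0$ depends only on $r$, $\mathfrak k$ and the chosen scalar product.

\emph{(iv) The phase-space volume is bounded in terms of $\mathcal W$.} Let $\mathcal A=\oint\theta$ be the action along a fibre. It is the same for all fibres, because $\Omega$ vanishes on the cylinder over any curve in $\mathcal O$. Stokes' theorem and integration over the fibres give
\begin{align}
N!\,\mathcal V(E)=\Big|\int_{\Sigma_E}\theta\wedge\Omega^r\Big|=|\mathcal A|\,\mathcal W .
\end{align}
In particular $\mathcal A\neq0$. The form $\theta/\mathcal A$ has integral one on each fibre, and its differential is the pullback of $-\Omega_{\mathcal O}/\mathcal A$. So $\Omega_{\mathcal O}/\mathcal A$ represents, up to sign, the Euler class of the circle bundle, which is an integral class \cite{BT}. Hence $\mathcal W/|\mathcal A|^r$ is a positive integer, and $|\mathcal A|\leq\mathcal W^{1/r}$. Together with (\ref{W}) this yields
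\begin{align}
\label{ineq}
N!\,\mathcal V(E)\leq(c_0|\mu|)^N\qquad\text{at every point of }\Sigma_E .
\end{align}

Now let $z_*$ be a point with $H(z_*)=E_c$ and $dH(z_*)\neq0$. Any neighbourhood of $z_*$ meets all $\Sigma_E$ with $E$ close enough to $E_c$. If the elements of $\mathfrak a$ are bounded near $z_*$, the right-hand side of (\ref{ineq}) is bounded at these intersections. We have proved:

\medskip\noindent
\textbf{(D)} \emph{Under the assumptions of this section, if $\mathfrak a$ has rank $2N-1$ at one point of $\Sigma_E$, then (\ref{ineq}) holds with $c_0$ independent of $E$. Suppose that $\mathcal V(E)\to\infty$ as $E\uparrow E_c$, and that the elements of $\mathfrak a$ stay bounded near one regular point of $\Sigma_{E_c}$. Then there is $\epsilon>0$ such that $\mathfrak a$ has rank at most $2N-2$ everywhere in the layer $E_c-\epsilon<H<E_c$.}
\medskip

Let us return to the oscillator (\ref{H}). For $0<E<E_c$ the set $\{H\leq E\}$ is the ellipsoid $K_E\leq E$. Its volume is $(2\pi I(E))^N/N!$, which diverges at the threshold. All points of $\Sigma_{E_c}$ are regular, since $p\neq0$ there. So (D) applies. By (\ref{ineq}), the generators of any algebra of maximal rank grow at least like $I(E)$, i.e.\ like $(E_c-E)^{-1/2}$. The $U(N)$ generators $\bar b_ib_j$ grow at exactly this rate, so their singularity cannot even be weakened.

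If $\mathfrak a$ consists of functions analytic on $\mathbb R^{2N}$, the bound $2N-2$ holds everywhere, because the relevant minors of the Jacobian vanish on an open set. This bound is attained by the rotations alone. Indeed, the $L_{ij}$ have $2N-3$ independent differentials where $q\wedge p\neq0$. If also $q\cdot p\neq0$, then $dH$ is independent of them, since $q^2$ commutes with all $L_{ij}$ while $\{q^2,H\}\neq0$.

Suppose, in addition, that $\mathfrak a$ contains the $L_{ij}$. On the dense set just described every $df$, $f\in\mathfrak a$, must then be a combination of $dH$ and the $dL_{ij}$. Hence $f$ commutes with $L^2=\sum_{i<j}L_{ij}^2$. Since $E$ and $L^2$ determine an orbit up to congruence, such symmetries cannot change its shape.

Finally, let $J$ contain $E_c$ and some lower energy $E_1$, and suppose that there is a transitive symmetry group over $J$. The function $H$ increases along rays from the origin, so $H^{-1}(J)$ retracts radially onto the ellipsoid $\Sigma_{E_1}$ and is simply connected. The vector fields of the action therefore have global Hamiltonians. These are integrals, smooth up to $\Sigma_{E_c}$, and together with the constants they form a finite-dimensional Lie algebra. Transitivity makes its rank $2N-1$ everywhere, which contradicts (D). Combining this with (B) and (C) we obtain the main result:

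\medskip\noindent
\textbf{(E)} \emph{The oscillator (\ref{H}) has a transitive symmetry group over $J$ if and only if $J\subset(0,E_c)$ or $J\subset[E_c,\infty)$. A finite-dimensional Lie algebra of integrals analytic on $\mathbb R^{2N}$ contains, together with $H$, at most $2N-2$ independent functions, and this bound is sharp. If the algebra contains the angular momenta, all its elements commute with $L^2$.}

\section{Other deformed Hamiltonian systems}
\label{VI}

The derivation of (\ref{Phi})--(\ref{hom}) used linearity only through eq.~(\ref{moment}), which says that $h$ is an equivariant momentum map. Let any Lie group $\mathcal G$ act on a symplectic manifold with such a map $h$. Read $gz$ as the action, $g^{-1}\xi g$ as $\mathrm{Ad}_{g^{-1}}\xi$, and the factor $g$ in $D\Gamma$ as the tangent map. Then the derivation holds line by line, and so does the identification of the flow of $h_{\xi(H)}$.

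This applies to all Hamiltonians of the form
\begin{align}
\label{frac}
H=\frac{h_{\xi_0}-\alpha}{h_{\xi_1}+\beta},\qquad \inf\,(h_{\xi_1}+\beta)>0,
\end{align}
with constants $\alpha,\beta$. Here $\Sigma_E=\{h_{\xi_0-E\xi_1}=\alpha+\beta E\}$. The motion is the one-parameter group of $\xi_0-E\xi_1$, reparametrized by $dt/d\tau=h_{\xi_1}+\beta$, so it is complete. Hence \emph{the smooth families $g(E)\in\mathcal G$ centralizing $\xi_0-E\xi_1$ act through (\ref{Phi}) as global canonical symmetries of (\ref{frac}).}

An example is the deformed Kepler problem considered in \cite{GJK,GGJK},
\begin{align}
\label{taub}
H=\frac{\frac12|q|p^2-k}{|q|+\lambda},\qquad k>0 .
\end{align}
Take $N=3$ and $\lambda>0$. The regularized Kepler phase space, $T^*S^3$ without the zero section, carries an action of $SO_0(4,2)$ with an equivariant momentum map. Its components include $|q|$, $|q|p^2$ and the dilation generator $q\cdot p$. The centralizers of $\frac12|q|(p^2+1)$ and $\frac12|q|(p^2-1)$ contain $SO(4)$ and $SO_0(3,1)$, respectively \cite{GS}. So (\ref{taub}) is of the form (\ref{frac}). The dilation $\Delta(E):(q,p)\mapsto(\nu q,p/\nu)$, with $\nu=\sqrt{2|E|}$, turns $|q|(\frac12p^2-E)$ into a multiple of one of these two functions. Therefore $m\mapsto\Phi_{\Delta^{-1}m\Delta}$ is a global action of $SO(4)$ on $\{H<0\}$ and of $SO_0(3,1)$ on $\{H>0\}$.

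The obstruction extends to (\ref{taub}) too. Here we allow any $N\geq2$ and any $\lambda\geq0$, so the ordinary Kepler problem is included. The integrals need only be defined for $q\neq0$. The energy surfaces are now noncompact because of collisions, so we pass to the space of trajectories.

For small negative $E$, the surface $\Sigma_E$ is a Kepler energy surface with coupling $k+\lambda E$. By Moser's theorem \cite{Moser} it is isomorphic, together with its two-form, to the bundle of covectors of length
\begin{align}
I(E)=\frac{k+\lambda E}{\sqrt{-2E}}
\end{align}
over $S^N$ with one point removed. The trajectories become oriented great circles, and those through the removed point remain connected. So the trajectories form a compact connected symplectic manifold $Z_E$ of dimension $2r$, with volume proportional to $I(E)^r$. Integrals descend to smooth functions on $Z_E$, with the same Poisson brackets.

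Steps (i) and (ii) of Sec.~\ref{V} now apply to $Z_E$ in place of $\Sigma_E$, with the Liouville measure and with $X_H$ omitted. They show that, if the rank is $2N-1$ at one point, $\mu$ is a symplectic covering of $\mathcal O$ by $Z_E$, hence a diffeomorphism. Then (\ref{W}) gives $|\mu|\geq\mathrm{const}\cdot I(E)$ on $\Sigma_E$, with a positive constant independent of $E$. Since $I(E)\to\infty$ as $E\uparrow0$, we conclude as before:

\medskip\noindent
\textbf{(F)} \emph{For the Kepler problem and its deformations (\ref{taub}), any finite-dimensional Lie algebra of smooth integrals on $T^*(\mathbb R^N\setminus\{0\})$ has rank at most $2N-2$ in some layer $-\epsilon<H<0$. If the integrals are analytic, the rank is at most $2N-2$ everywhere.}

\section{Summary}
\label{VII}

We have described the finite symmetries of the Darboux III oscillator for all energies and all $N\geq2$. The transformations generated by the quadratic integrals are energy-dependent linear maps followed by a time shift, and the shift is an explicit quadratic form. This gives a formula for the $U(N)$ action of Ref.~\cite{GJK} and global canonical coordinates in which it is linear. It also settles the noncompact case left open there. Above the threshold the group $GL(N,\mathbb R)$ acts globally, and it is transitive on every energy surface except the one at $2E_c$. The group $O(N)\ltimes\mathrm{Sym}(N)$ acts transitively on all energy surfaces with $E\geq E_c$.

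No Lie group does the same on both sides of the threshold. The reason is the inequality (\ref{ineq}). A Lie algebra of maximal rank on a compact energy surface must have generators at least as large, up to a constant, as the $N$-th root of the enclosed phase-space volume. When the bounded motions fill an infinite volume below a finite energy, the generators must diverge there. Thus the energy-dependent structure constants of the deformed oscillator and of the Kepler problem cannot be traded for a finite-dimensional Lie algebra of maximal rank by any regular choice of integrals. For the oscillator, the hidden symmetry of the whole phase space is carried instead by the infinite-dimensional group of families $g(E)$ in (A).

The argument is classical, and it gives no obstruction when the bounded motions fill a finite volume. That case and the quantum counterpart of (\ref{ineq}) are not addressed here.

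\end{document}
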